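# A short combinatorial proof of invariance for arcslide bimodules and for $\widehat{HF}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhan proved, without holomorphic curves, that the arcslide bimodules of bordered Floer theory represent the mapping class groupoid and yield an invariant of closed 3-manifolds. His proof uses tables of $A_\infty$ operations, a separate cancellation for each relation, and a computer calculation. We prove the same two theorems without any of these. The relations follow from indecomposability, and invariance of the handlebody module follows from counting generators.

## 1. Introduction

Coefficients are in $\mathbb F_2$. Lipshitz, Ozsváth and Thurston [LOT14] attach an explicit type $DD$ bimodule $D_\tau$ to each arcslide $\tau$. Let $N$ be the type $AA$ identity bimodule, and put $F_\tau=D_\tau\boxtimes N$. This is the bimodule $\widehat{\mathcal{DA}}(\tau)$ of [Z1], whose main results are the following.

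**Theorem 1.** *Let $\phi=\tau_n\circ\dots\circ\tau_1$ be a factorization into arcslides in the strongly based mapping class groupoid. The homotopy type of $\Phi_\phi=F_{\tau_1}\boxtimes\dots\boxtimes F_{\tau_n}$ depends only on $\phi$.*

**Theorem 2.** *Let $Y$ be a closed connected oriented 3-manifold. Choose a Heegaard splitting, identify its halves with the standard handlebodies $\pm\mathbf H^g$, and let $\psi$ be the gluing map. The homotopy type of*
$$\widehat{CFD}(\mathbf H^g)\boxtimes N\boxtimes\Phi_\psi\boxtimes\widehat{CFD}(-\mathbf H^g)$$
*depends only on $Y$.*

**Previous proofs.** Both theorems follow from holomorphic curve theory [OS, LOT14, LOT15], which also identifies this complex with $\widehat{CF}(Y)$. The problem is to prove them combinatorially. Building on Sarkar and Wang [SW], Ozsváth, Stipsicz and Szabó [OSS] gave a combinatorial invariance proof for a stabilized form of $\widehat{HF}$; it does not treat the bimodules. Siegel [S] treated the mapping class group action on the one-strand algebra. The recent work of Shende and Zhou [SZ] on symmetric powers uses symplectic geometry.

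To my knowledge, the only combinatorial proof of Theorems 1 and 2 is Zhan's [Z1]. It extracts several dozen operations of $F_\tau$ from an explicit contracting homotopy. It then cancels generators in a Heegaard diagram for each relation, and checks Suzuki's generators of the handlebody group by computer.

**What is new.** We keep Zhan's overall plan and replace its three computations.

1. Invertibility of $F_\tau$ follows from an exact triangle (§4). The only operation of $N$ that we evaluate is the shortest one.
2. Once slides are invertible, the triangle and pentagon relations follow together from a mod 2 Euler characteristic. Indecomposability also gives the commutation relations (§5).
3. An image of the handlebody module with the correct single generator is automatically the handlebody module (§6). This replaces Suzuki's theorem and the computer calculation by one cancellation.

We use no lemma of [Z1]. The algebraic inputs are stated in §2, and all are also inputs to [Z1]. The topological inputs are Bene's presentation and classical facts about braids and Heegaard splittings. The method of §3 comes from [LOT14, §3] and [Z1]; we include its proof. Viewing an arcslide as a mapping cone is an idea of Auroux [A].

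## 2. The setting

### Bases and slides

Let $\Sigma$ be an oriented surface of genus $g$ with one boundary circle. Let $Z$ be that circle minus a basepoint. A *basis* $\Gamma$ is an isotopy class of $2g$ disjoint arcs, with endpoints (*feet*) on $Z$, that cut $\Sigma$ into a disc. Equivalently, it is a parametrization of $\Sigma$ by a pointed matched circle.

A *gap* is the interval between two consecutive feet. Its ends lie on different arcs. The directed graph $Q$ whose vertices are the arcs and whose edges are the gaps is homotopy equivalent to $\Sigma$.

Suppose feet $b_1,c_1$ of arcs $b,c$ bound a gap $\sigma$. *Sliding* $b_1$ along $c$ replaces $b$ by an arc $b'$ and gives a basis $\Gamma'$. The new foot $b_1'$ and the other foot $c_2$ of $c$ bound a gap $\sigma'$. Contracting $\sigma$ and $\sigma'$ identifies the remaining gaps of $\Gamma$ and $\Gamma'$, which we call *common*. Theorem 1 says that the bimodule of a path of slides depends only on its endpoints.

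**Bene's theorem** [B, Theorem 6.2]. *Any two bases are joined by slides. All relations among slides follow from the involution relation (a slide followed by its reverse), the triangle, two pentagons, and the squares formed by commuting slides.*

We need only one feature of the triangle and the pentagons: they are *tree loops*. This means that they involve $n\le3$ arcs whose feet lie in $n+1$ disjoint intervals containing no other feet. The arcs join these intervals in a tree, and each slide takes place at a gap inside an interval. A commuting square involving exactly three arcs is also a tree loop. We allow commuting squares with two or four arcs as well.

### The algebra

Let $A=A(\Gamma)$ be the strands algebra in weight zero, the case studied in [Z1]; see [LOT14, §1.1]. Its idempotents correspond to $g$-element sets $s\subset\Gamma$ of *occupied* arcs. We write $tb$ for $t\cup\{b\}$.

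A diagram $u:s\to t$ consists of upward *moving* strands, together with horizontal strands at the remaining arcs of $s$. Products are concatenations, read from left to right, and $d$ resolves crossings. The support of $u$ is a nonnegative 1-chain in $Q$ with boundary $t-s$.

A *chord* is a diagram with one moving strand, whose ends lie on different arcs. It is *short* if it covers a single gap, and we often name it by that gap. Every term of a differential has two moving strands whose closed intervals meet. In particular, short chords are nonzero in homology.

The algebra is graded by $\mathrm{gr}'u=(\iota(u),\operatorname{supp}u)$, in a group with law
$$(i,\alpha)(j,\beta)=(i+j+L(\alpha,\beta),\ \alpha+\beta),$$
where $L$ is bilinear and antisymmetric. The differential has degree $\lambda^{-1}$, where $\lambda=(1,0)$. The number $\iota(u)$ is the number of inversions among the moving strands, minus the sum of the average multiplicities of the support at their starting points. Each strand contributes $-\frac12$ at its own start, and each inversion is offset by the start of the inner strand. Thus
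$$\iota(u)\le-\tfrac12\,\#\{\text{moving strands of }u\},\tag{1}$$
with equality for chords.

The refined grading is $\mathrm{gr}\,u=\psi_s\,\mathrm{gr}'u\,\psi_t^{-1}$, for suitable fixed elements $\psi_s$. It lies in the subgroup $G=G(\Gamma)$ of elements whose support is a cycle. This subgroup is a central extension of $H_1(\Sigma)$ by $\langle\lambda\rangle$.

### Modules

We use finitely generated type $D$ structures, that is, twisted complexes, and the standard properties of $\boxtimes$ [LOT15, §2]. Let $P_s$ have one generator, in idempotent $s$, and zero differential. Its endomorphism ring is local, so $P_s$ is indecomposable in the homotopy category.

Cancelling arrows with invertible coefficient gives a *reduced* model of any structure. The non-idempotent diagrams span a nilpotent ideal, so homotopy equivalent reduced structures are isomorphic.

Call a $DA$ bimodule from $\Gamma'$ to $\Gamma$ *graded* if it has the following data. There is an isomorphism $\theta:G(\Gamma')\to G(\Gamma)$ fixing $\lambda$ and covering the identity of $H_1(\Sigma)$. Each generator $x$ has a degree $\gamma_x\in G(\Gamma)$. Each term $(x;u_1,\dots,u_n)\to v\otimes y$ satisfies
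$$\mathrm{gr}\,v=\lambda^{n-1}\gamma_x\,\theta(\mathrm{gr}\,u_1\cdots\mathrm{gr}\,u_n)\,\gamma_y^{-1}.\tag{2}$$

Products and cancellation preserve this property. By (2), the output and the two generators determine the total input support. So graded bimodules, and homogeneous maps between them, have finitely many terms. They therefore act on all type $D$ structures, bounded or not. We write $\Phi X$ for $\Phi\boxtimes X$.

### The identity bimodules

The $DD$ identity $K$ has one generator for each pair of complementary idempotents. For each chord $\xi$ it has one term $\xi\otimes\xi$, with the same moving strand on both sides.

Put $\widetilde N=\operatorname{Hom}_A(A\boxtimes K\boxtimes A,A)$. As a complex it splits by total support. By [Z2], its homology is the summand of support zero, which has one generator per idempotent. By definition, $N$ is this homology with the transferred $A_\infty$ structure. Each operation of $N$ has equal total support on its two sides.

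Modulo non-idempotent outputs, the evaluation map $K\boxtimes\widetilde N\to\mathbb I$ is the projection of $\widetilde N$ onto its homology. Its cone therefore cancels completely, and
$$K\boxtimes N\simeq\mathbb I.\tag{3}$$
In particular, $N$ has the operation with a given short chord as the single input on each side. Otherwise $K\boxtimes N$ would kill that chord.

Applying (3) to $-\Sigma$ and exchanging sides gives a left inverse of $K$, which must be equivalent to $N$. So $N$ is left–right symmetric up to homotopy equivalence.

### The slide bimodules

We use the following parts of the explicit description of $D_\tau$ in [LOT14, §§1.3, 4 and 6.2].

- **(D1)** Label generators by the complement $s'\subset\Gamma'$ of their right idempotent, and let $s$ be $s'$ with $b'$ replaced by $b$. For each $s'$ there is a generator $x$ with left idempotent $s$. If $s'=tb'$ with $c\notin t$, there is one more generator $y$, with left idempotent $tc$.
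- **(D2)** The two coefficients of a term have equal multiplicities on the common gaps. They are not both idempotents.
- **(D3)** The following pairs (left moving strands; right moving strands) occur whenever the idempotents allow. First, $(\sigma;\varnothing)$ and $(\varnothing;\sigma')$ occur. Next let $e\ne\sigma'$ be a gap of $\Gamma'$, viewed as a strand. If $b_1'$ is not an end of $e$, then $(e;e)$ occurs. If it is, then $(\hat e;e)$ and $(\{\hat e,\sigma\};e)$ occur, where $\hat e$ is $e$ with the end $b_1'$ replaced by $c_2$.
- **(D4)** Like $K$, the bimodule $D_\tau$ is graded by a set on which both refined groups act freely and transitively. The induced map on homology is that of $\tau$. Thus $F_\tau$ is graded.
- **(D5)** Exchanging sides gives the bimodule of the reverse slide on $-\Sigma$.
- **(D6)** Add handles at the top of $Z$ and fix which new arcs are occupied. Discarding the terms that cover a new gap recovers the original $D_\tau$.

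Property (D6) also holds for $N$ if we contract the summands of $\widetilde N$ supported on the old gaps in the same way before and after adding handles. It then holds for products of the $F_\tau$.

The *restricted support* of a diagram is its support on the common gaps. By (D2), $F_\tau$ preserves it. Since we know the shortest operation of $N$, the action of $F_\tau$ on the $P_{s'}$ and on short chords is read directly from $D_\tau$. In particular:

**(F)** If $s'=tb'$ with $c\notin t$, then $F_\tau P_{s'}$ is the cone of the map $\sigma$ between $P_{tb}$ and $P_{tc}$, and $F_\tau(\sigma')$ is the canonical map between $P_{tc}$ and this cone. For every other $s'$ we have $F_\tau P_{s'}=P_s$.

Assume $g\ge2$ unless stated otherwise.

## 3. Recognizing the identity

Let $\xi=[p,q]$ be a chord, and let $r$ be a foot between $p$ and $q$ on a third arc. We say that $\xi$ *splits* at $r$ into two chords. If the arc of $r$ is unoccupied, then $\xi=[p,r][r,q]$. If it is occupied, then $[r,q][p,r]$ is a term of $d\xi$.

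**Lemma 3.** *Suppose a property holds for all short chords. Suppose also that if it holds for two of the three chords in a splitting, then it holds for the third. Then it holds for all chords.*

*Proof.* The only chords that are not short and do not split are the chords $[p,p+3]$ whose four feet lie on arcs in the pattern $abab$. So the property holds for all other chords of length at most 3.

Consider an exceptional chord, starting at the idempotent $s$. As $g\ge2$, there is a neighbouring foot, say $p+4$, on an arc $c$. (The case of $p-1$ is symmetric.) Splitting at $p+1$ proves the property for $[p,p+4]$ in every idempotent. Now split $[p,p+4]$ at $p+3$, starting from $s$ if $c\notin s$, and from $(s\setminus c)\cup b$ otherwise. One part is our chord and the other is short. So the property holds for our chord, and induction on length finishes the proof. ∎

**Lemma 4.** *Let $\Phi$ be a graded bimodule from $\Gamma$ to itself with $\Phi P_s\simeq P_s$ for all $s$. Then its reduced model is the bimodule $[f]$ of an $A_\infty$ endomorphism $f$ of $A$. Moreover, $\Phi\simeq\mathbb I$ if either*

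*(a) $f_1$ fixes every short chord, or*

*(b) $\Phi$ is invertible up to homotopy.*

*Proof.* The reduced model has one generator $x_s$ for each $s$, with both idempotents $s$. A term without inputs would have output of degree $\lambda^{-1}$, and there is no such diagram. So the model has the form $[f]$.

(a) The formula $u\mapsto\gamma_{x_s}\theta(\mathrm{gr}\,u)\gamma_{x_t}^{-1}$, for $u:s\to t$, defines a second grading of $A$. It agrees with $\mathrm{gr}$ on short chords, hence on all chords by Lemma 3.

A term $u\otimes v$ of $[f]\boxtimes K$ has $u$ in $f_n(\xi_1,\dots,\xi_n)$ and $v=\xi_n\cdots\xi_1$, for some chords $\xi_i$. Put $\ell=\sum_{i<j}L(\xi_i,\xi_j)$. Then (2) gives
$$\iota(u)=n-1-\tfrac n2+\ell,\qquad \iota(v)=-\tfrac n2-\ell.$$
The sum is $-1$. By (1), $u$ and $v$ each have one moving strand. Their supports agree and their idempotents are complementary, so $u\otimes v$ is a term $\xi\otimes\xi$ of $K$.

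Let $\epsilon(\xi)$ be the coefficient of $\xi\otimes\xi$ in $[f]\boxtimes K$. Suppose $\xi$ splits at $r$ into $\xi_1$ and $\xi_2$. If the arc of $r$ is unoccupied, the element $\xi\otimes[r,q][p,r]$ can arise in the structure equation in just two ways: from $d(\xi\otimes\xi)$, and from the product of the terms for $\xi_1$ and $\xi_2$. If it is occupied, exchange the sides. Hence $\epsilon(\xi)=\epsilon(\xi_1)\epsilon(\xi_2)$.

Lemma 3 gives $\epsilon=1$ on all chords, so $[f]\boxtimes K=K$. By (3), $[f]\simeq\mathbb I$.

(b) Let $\rho:s\to t$ be a short chord. On diagrams from $s$ to $t$, the map $f_1$ shifts supports by a fixed cycle $z$ of $Q$, by (2). It is bijective on homology. So $\rho$ has a nonzero image and a preimage, and both chains $\operatorname{supp}\rho\pm z$ are nonnegative. Thus $z$ vanishes off the gap of $\rho$. Since $Q$ has no loops, $z=0$. Hence $f_1(\rho)=\rho$, and (a) applies. ∎

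## 4. A slide is invertible

**Proposition 5.** *Let $F=F_\tau$, and let $F^-$ be the bimodule of the reverse slide. Then $F^-\boxtimes F\simeq\mathbb I$.*

*Proof.* By (F), the functors $F$ and $F^-$ exchange the exact triangles with vertices
$$(P_{tb'},\ P_{tc},\ \operatorname{Cone}\sigma')\qquad\text{and}\qquad(\operatorname{Cone}\sigma,\ P_{tc},\ P_{tb}).$$
All the identifications involved have restricted support zero. A *cluster* is one of these triangles, or a single $P_s$ in which both or neither of the two arcs is occupied. We identify the clusters of $\Gamma$ and $\Gamma'$ using $F$.

It follows that $F^-F$ fixes every $P_{s'}$ and every chord $\sigma'$. Let $\rho$ be a short chord of $\Gamma'$ at a common gap $e$. It is the only diagram with its idempotents and restricted support. By Lemma 4(a), it suffices to show that $F^-F\rho\not\simeq0$.

*Step 1: $F\rho\not\simeq0$.* Assume $b_1<c_1$; for the other case reverse all arrows. Then $\sigma$ runs from $x$ to $y$, and $\rho$ can meet $b_1'$ only at its start. By (D3), $F\rho$ has a component ending at an $x$ generator that is one of the following:

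- a single moving strand, not starting at $b_1$;
- two disjoint strands $\hat e,\sigma$, in which case the source is not a cone.

Consider a boundary $dh+\sigma h+h\sigma$. Terms of $dh$ have two moving strands that meet. Terms of $\sigma h$ start at a cone and have a strand starting at $b_1$. Terms of $h\sigma$ end at $y$. So neither component occurs in a boundary. The same argument applies to $F^-$.

*Step 2: $e$ has no end on $b'$ or $c$.* Unless $b'$ is occupied and $c$ is not, no cones occur, and Step 1 gives $F\rho=\rho$ and $F^-F\rho=\rho$. In the remaining case, let $\rho_0$ be the same strand with $c$ occupied instead of $b'$. The chords $\rho$, $\rho_0$ and two copies of $\sigma'$ form a commuting square whose composite is nonzero in homology. Since $F^-F$ fixes $\rho_0$ and $\sigma'$, it cannot kill $\rho$.

*Step 3: $e$ has an end on $b'$ or $c$.* Let $X$ and $Y$ range over the clusters of the source and target of $\rho$. Let $B(X,Y)$ and $B'(X,Y)$ be the homology of the morphisms with restricted support $e$, for $\Gamma$ and $\Gamma'$ respectively. Step 1 says that the natural map $F:B'\to B$ is nonzero.

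Call a functor on a triangle *elementary* if it vanishes at one vertex and takes the opposite arrow to an isomorphism of one-dimensional spaces. On a one-object cluster, elementary means one-dimensional. We claim that $B$ is a tensor product of elementary functors of $X$ and of $Y$. The same proof applies to $B'$.

A diagram with restricted support $e$ covers $\sigma$ at most once. Between the given clusters, it is therefore the unique short chord $\varepsilon$ at $e$, or $\sigma\varepsilon$, or $\varepsilon\sigma$, with two possible exceptions.

- It could have two strands exchanging $b$ and $c$. This needs both arcs occupied at both ends, which is not so for the clusters of $\rho$.
- It could be a strand $e\cup\sigma$ crossing a horizontal strand. This diagram cancels in homology against its differential.

So between objects of the form $P_s$, the homology is spanned by $\varepsilon,\sigma\varepsilon,\varepsilon\sigma$. If one cluster is a single object, the values on the two $P_s$ in the other are spanned by $\varepsilon$ and at most one multiple of it. Exactness of the triangle gives the claim. If both clusters are triangles, then $e$ joins $b$ and $c$ and just one of these is occupied. The differential then vanishes, and at most one of $\sigma\varepsilon,\varepsilon\sigma$ is nonzero. So we have a tensor product of two modules of the preceding kind, and the claim follows from the Künneth formula.

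By Step 1 applied to $\varepsilon$, the map $F^-:B\to B'$ is also nonzero.

Finally, let $I$ and $J$ be covariant elementary functors supported on consecutive arrows $X_1\to X_2$ and $X_2\to X_3$. Every natural map $I\to J$ vanishes, because $I(X_1)\to I(X_2)$ is onto and $J(X_1)=0$. The contravariant case is dual. So nonzero maps in both directions force equal supports. Applying this in each variable shows that $B$ and $B'$ have the same support. Their nonzero values are one-dimensional and linked by isomorphisms, so both natural maps are isomorphisms. Hence $F^-F\rho\not\simeq0$. ∎

Thus every product of slide bimodules is invertible, and takes each $P_s$ to an indecomposable object.

## 5. Proof of Theorem 1

Proposition 5 is the involution relation. By Lemma 4(b), it remains to show $\Phi P_s\simeq P_s$ when $\Phi$ comes from a tree loop or a commuting square.

**Tree loops.** For a type $D$ structure $X$, define
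$$\chi(X)=\sum_{x}\ \bigwedge_{a\in s(x)}[a]\ \in\ \Lambda^gH_1(\Sigma,Z;\mathbb F_2),$$
where $x$ runs over the generators and $s(x)$ is the idempotent of $x$. This is a homotopy invariant. Slides preserve it, by (D1) and the relation $[b']=[b]+[c]$.

Let $X$ be the reduced model of $\Phi P_s$. Then $\chi(X)=\chi(P_s)$. It is therefore enough to show that $X$ has at most one generator in each idempotent.

By (D2), the coefficients of $X$ are supported on the gaps inside the intervals of the tree loop. There are at most two such gaps, and they join the arcs of the loop in a path. The algebra of these diagrams is a product of blocks. Each block has at most three idempotents, joined in a line by short chords. As $X$ is indecomposable, it lies in one block. There are three possibilities.

1. There is no nonzero product of two short chords. Then $X$ is a representation of a quiver of type $A$.
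2. The product is nonzero and equals $dh$. This happens when three consecutive feet belong to three arcs, two of them occupied. The structure equation determines the coefficient of $h$, and a change of basis using $h$ removes the coefficient of $dh$. Again $X$ is given by a representation of a quiver of type $A$.
3. The product is nonzero and there is no $h$. Then $X$ is a strictly block-triangular matrix of square zero.

In the first two cases $X$ is an interval representation, by Gabriel's theorem in type $A$. In the third case, triangular row and column operations split $X$ into pieces with one generator, or with two generators in different idempotents. In all cases, an indecomposable $X$ has at most one generator in each idempotent. Hence $X=P_s$.

**Commuting squares with two or four arcs.** Let the two slides take place at the gaps $\sigma_1,\sigma_2$. We show that $F_1F_2P_s$ has a description symmetric in the two slides. If at most one slide creates a cone, then (D1) and indecomposability determine the object: it is a single generator or the cone of that $\sigma_i$. Otherwise it is the cone of $F_1(\sigma_2)$. This map is not null-homotopic, and its components have support $\sigma_2+n\sigma_1$.

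With four arcs, $F_1(\sigma_2)$ is a map between two cones of $\sigma_1$. Its possible components are two copies of $\sigma_2$ and a diagonal $\sigma_1\sigma_2$. The first two occur together because the map is closed, and the diagonal is null-homotopic. So we obtain the commutative square with sides $\sigma_1$ and $\sigma_2$.

With two arcs, the two feet of $b$ both slide over $c$. Here $F_1(\sigma_2)$ is a map between $P_{tc}$ and $\operatorname{Cone}\sigma_1$, and each component has one moving strand. A strand covering both gaps would join $b$ to $b$, so the only possible component is $\sigma_2$. We obtain $P_{tb}$ joined to two copies of $P_{tc}$, by $\sigma_1$ and $\sigma_2$ respectively.

Both descriptions are symmetric. This proves Theorem 1 for $g\ge2$.

For $g=1$, add a handle with one occupied arc. A loop of slides remains a loop, so its bimodule is equivalent to $\mathbb I$. Discard from this equivalence all terms covering a new gap. By (D6), this gives the required equivalence in genus one. ∎

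Adding handles with zero or two occupied arcs proves Theorem 1 in every other weight in the same way.

From now on, $\Phi_{\Gamma\Gamma'}$ denotes the bimodule of any path of slides between the two bases. It carries structures over $\Gamma'$ to structures over $\Gamma$.

## 6. Handlebodies

Call a basis $\Gamma$ with a distinguished subset $\mathbf c=\{c_1,\dots,c_g\}$ *split* if the intervals between the feet of the $c_i$ are pairwise disjoint. (Subscripts now label arcs.) Let $\eta_i:\mathbf c\to\mathbf c$ be the diagram whose one moving strand joins the feet of $c_i$. The diagrams from $\mathbf c$ to itself span the algebra
$$R=\mathbb F_2[\eta_1,\dots,\eta_g]/(\eta_1^2,\dots,\eta_g^2),\qquad d=0.$$
Let $M(\Gamma)$ have one generator, in idempotent $\mathbf c$, with differential $\eta_1+\dots+\eta_g$.

Closing each $c_i$ along $Z$ gives a curve $m_i$. These curves form a cut system and so determine a handlebody. For the standard basis on the boundary of the standard handlebody, $M(\Gamma)$ is by definition $\widehat{CFD}$.

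**Lemma 6.** *Let $(\Gamma,\mathbf c)$ and $(\Gamma',\mathbf c')$ be split. If the reduced model $X$ of $\Phi_{\Gamma\Gamma'}M(\Gamma')$ has a single generator, in idempotent $\mathbf c$, then $X=M(\Gamma)$.*

*Proof.* Let $\delta\in R$ be the differential of $X$. The elements $\lambda\,\mathrm{gr}\,\eta_i'$ commute and have independent classes in $H_1(\Sigma)$. So they generate a subgroup $\Pi'\cong\mathbb Z^g$ that meets $\langle\lambda\rangle$ trivially.

The structure $M(\Gamma')$ is graded by the cosets of $\Pi'$. By (2), $X$ is graded by the cosets of a conjugate $\Pi$ of $\theta(\Pi')$, with its generator in degree $\Pi$. That is, every monomial of $\delta$ has degree in $\lambda^{-1}\Pi$.

Since $R$ is commutative, the endomorphism complex of $X$ is $R$ with zero differential. The same holds for $M(\Gamma')$. These two spaces are graded by double cosets of $\Pi$ and $\Pi'$, and the equivalence $\Phi_{\Gamma\Gamma'}$ identifies them as graded spaces. Hence exactly $\binom gj$ monomials of $R$ have degree in $\lambda^{-j}\Pi$, for each $j$. In particular $\mathrm{gr}\,\eta_i\in\lambda^{-\mu_i}\Pi$ for integers $\mu_i$ satisfying
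$$\prod_i(1+q^{\mu_i})=(1+q)^g.$$
This forces every $\mu_i=1$. So $\delta$ is a sum of some of the $\eta_i$.

Suppose some $\eta_i$ is missing. Then $X$ can be graded by the cosets of an abelian subgroup of rank less than $g$, and so can the reduced model of $\Phi_{\Gamma'\Gamma}X$. That model is isomorphic to $M(\Gamma')$. It is then equal to $M(\Gamma')$, since conjugating by a unit of $R$ changes nothing. But the stabilizer of its generator's degree must contain $\Pi'$, which has rank $g$. This is a contradiction. ∎

So we only need to count generators. We use two moves.

**Safe slides.** A slide is *safe* if the sliding arc is not in $\mathbf c$, or if both arcs are in $\mathbf c$. By (D1), a safe slide takes any one-generator structure in idempotent $\mathbf c$ to another such structure. The bases need not be split.

**Flips.** Suppose $\Gamma$ is split, and the feet of $c\in\mathbf c$ enclose exactly one foot, belonging to an arc $a$. A *flip* slides both feet of $c$ over $a$. This gives an arc $c'$ enclosing the other foot of $a$. The closed curves of $c$ and $c'$ are isotopic.

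**Lemma 7.** *Write $\mathbf c=tc$. After a flip, $M(\Gamma)$ reduces to one generator, in idempotent $tc'$.*

*Proof.* Slide the lower foot of $c$ first, and call the resulting arc $b$. There are now two gaps running from $a$ to $b$: the old gap $\alpha$ just below the upper foot of $c$, and the new gap $\beta$. By (F), the image of $M(\Gamma)$ has two generators, in idempotents $ta$ and $tb$.

The part of its differential with restricted support $\alpha$ is the image of the diagram $\eta$ belonging to $c$. This image is nonzero, because the slide is an equivalence. Its support has the form $\alpha+n\beta$, with boundary $(n+1)(b-a)$, so $n=0$. Thus the differential contains the short chord $\alpha$.

The second slide takes place at $\alpha$. By (F), it gives three generators, in idempotents $ta$, $ta$ and $tc'$, and turns $\alpha$ into an identity arrow between the first two. Cancel them. ∎

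Call a basis $\{a_i,c_i\}$ *collared* if each $c_i$ encloses exactly one foot, and that foot belongs to $a_i$. We call $c_i$ the *collar* of that foot. Collared bases are split, and the standard bases are collared.

**Proposition 8.** *If two collared bases $\Gamma,\Gamma'$ determine the same handlebody, then $\Phi_{\Gamma\Gamma'}M(\Gamma')\simeq M(\Gamma)$.*

*Proof.* Call two split bases *equivalent* if this conclusion holds. By Theorem 1, this is an equivalence relation. By Lemmas 6 and 7, safe slides and flips between split bases are equivalences.

*Bases with the same cut system.* Cut $\Sigma$ along the $m_i$, obtaining a disc with $2g$ holes. The $a_i$ become $2g$ disjoint *tethers* from $Z$ to the holes, and we may assume they end at fixed points. A collared basis is determined by its tethers and by a choice of one foot of each $a_i$. The collar runs along that tether, round the hole, and back. Flips change the chosen feet freely.

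The framed braid group acts transitively on systems of tethers. Its standard generators show that any two systems are related by moves of two kinds.

- Twist a tether around its hole. This is the slide of a collared foot over its own collar.
- Pass a tether around a neighbouring tether and its hole. After flips, the moving foot has no collar and its neighbour has one. The move is then the slide over that collar.

Both slides are safe. So collared bases with the same cut system are equivalent.

*Changing the cut system.* Any two cut systems in $\Sigma$ for the same handlebody are related by isotopies and handleslides in $\Sigma$. This is classical; see [OS, Proposition 2.4 and the proof of Proposition 7.1].

A handleslide is specified by a pair of pants bounded by $m_1$, $m_2$ and the new curve $m_1'$, and disjoint from the other $m_i$. Cutting along all these curves leaves the pair of pants and one connected planar surface. Hence any two handleslides differ by a diffeomorphism of $\Sigma$ fixing the boundary, and it suffices to realize one of them.

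List the feet of two handles in their order along $Z$, keeping the names of the arcs as they change:
$$\begin{array}{ll}
c_1\,a_1\,c_1\,a_1\,a_2\,c_2\,a_2\,c_2&\text{(start)}\\
c_1\,a_2\,a_1\,c_1\,a_1\,c_2\,a_2\,c_2&\text{(slide $a_2$ over $a_1$)}\\
c_1\,c_2\,a_2\,c_2\,a_1\,c_1\,a_1\,a_2&\text{(flip $c_2$)}\\
c_2\,a_2\,c_2\,c_1\,a_1\,c_1\,a_1\,a_2&\text{(slide $c_1$ over $c_2$).}
\end{array}$$
The first step is a safe slide between split bases. By Lemma 7 the flip leaves one generator, and the last slide is safe. The last basis is collared, so by Lemma 6 it is equivalent to the first.

Only the last step changes a curve $m_i$. In the third line, a neighbourhood of $c_1$, $c_2$ and the interval spanned by $c_1$ is a pair of pants. It is bounded by $m_1$, $m_2$ and the new $m_1'$, and it misses the other curves. So this step is a handleslide. ∎

## 7. Proof of Theorem 2

Let $Y=Y_1\cup Y_2$ be a Heegaard splitting, and let $\Sigma$ be the splitting surface minus a disc. Choose collared bases $\Gamma_1,\Gamma_2$ determining $Y_1,Y_2$. Let $\overline M(\Gamma_1)$ be the right type $D$ structure given by the same formula as $M(\Gamma_1)$. Put
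$$C(\Gamma_1,\Gamma_2)=\overline M(\Gamma_1)\boxtimes N\boxtimes\Phi_{\Gamma_1\Gamma_2}\boxtimes M(\Gamma_2).$$
Parametrizations by the standard handlebodies supply such bases, and then $C$ is the complex of Theorem 2. We prove invariance for all collared bases.

As usual, we form this product with a bounded model of $\overline M(\Gamma_1)$, so that all sums are finite. Such a model exists. In each collar, $\eta_i$ is a product $\rho\rho'$ of two short chords, and the one-generator structure is equivalent to
$$x\xrightarrow{\ \rho\ }y\xleftarrow{\ 1\ }z\xrightarrow{\ \rho'\ }x,\tag{4}$$
where the two copies of $x$ are the same generator. Here $x$ occupies $c_i$, the generators $y,z$ occupy $a_i$, and there is no directed cycle. Take the tensor product of these over all collars, and reverse the arrows for $\overline M$.

**Independence of the bases.** Let $g\ge2$. Theorem 1 and Proposition 8 show that $C$ does not depend on $\Gamma_2$. For $\Gamma_1$, regroup the product:
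$$N\boxtimes(D_{\tau_1}\boxtimes N)\boxtimes\dots\boxtimes(D_{\tau_n}\boxtimes N)\simeq(N\boxtimes D_{\tau_1})\boxtimes\dots\boxtimes(N\boxtimes D_{\tau_n})\boxtimes N.$$
By (D5) and the symmetry of $N$, the factors $N\boxtimes D_{\tau_i}$ are slide bimodules for $-\Sigma$, written on the other side. By (F) they preserve boundedness. So Proposition 8 for $-\Sigma$ shows that $C$ does not depend on $\Gamma_1$.

**Stabilization.** Now let $g$ be arbitrary. Add a handle at the top of $Z$, with feet in the order $c\,c'\,c\,c'$. Use $c$ as its collar in $\Gamma_1$, and $c'$ as its collar in $\Gamma_2$. The two new curves meet once, so this describes the stabilized splitting. Use the same path of slides.

The module $M(\Gamma_2)$ occupies $c'$, and $N$ takes complements. So only the generator $x$ of the new factor (4) can be paired, and the generators of the old and new complexes correspond. Since (4) has no directed cycle, no term of the differential uses an arrow of the new factor. The left inputs to $N$ therefore avoid the new gaps. Both $N$ and the slides preserve multiplicities on those gaps, so all the other coefficients avoid them too. By (D6), the old and new complexes are isomorphic.

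By the Reidemeister–Singer theorem, any two Heegaard splittings of $Y$ become isotopic after stabilizations, and we may take the genus to be at least 2. The isotopy can also be chosen to match the removed discs and their basepoints. Independence of the bases now completes the proof. ∎
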